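# A short proof of amalgamation for virtually abelian groups over virtually cyclic subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merladet Urigüen and Minasyan proved that an amalgamated free product of two finitely generated virtually abelian groups over a virtually cyclic subgroup has a virtually abelian quotient in which both factors embed. We give a one-page proof that uses only the orbit–stabiliser theorem and elementary facts about free abelian groups. In our quotient the factors intersect exactly in the amalgamated subgroup, which answers one of their questions. The same construction answers two of their questions on virtual fibering.

## 1. Introduction

**Theorem A.** *Let $G=G_1*_HG_2$, where $G_1,G_2$ are finitely generated virtually abelian groups and $H$ is virtually cyclic. There are a finitely generated virtually abelian group $E$ and a homomorphism $\nu\colon G\to E$ such that*

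*(i) $\nu$ is injective on $G_1$ and on $G_2$;*

*(ii) $\nu(G_1)\cap\nu(G_2)=\nu(H)$.*

### Previous results

For finite factors, Theorem A follows from B. H. Neumann's permutational product [Neu]. For abelian factors it follows from the central product.

In full generality, part (i) is the main theorem of Merladet Urigüen and Minasyan [MM, Theorem 1.1]. They apply it to virtual retractions, residual properties and virtual fibering. They also show that it can fail for $H=\mathbb Z^2$ [MM, Example 1.2].

Their proof, the only one I know of, occupies Sections 3–5 of [MM] and has the following stages.

1. Finite $H$ is treated separately, using results on virtual retracts from [Min].
2. Compatible free abelian subgroups of the factors are found using quasi-potency [BM].
3. All three groups are enlarged functorially by adjoining roots. A cohomological argument shows that the enlarged $H$ splits as $\mathbb Z\rtimes Q$ with $Q$ finite.
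4. The enlarged factors are embedded in wreath products. The group $Q$ is conjugated into the top groups by an extension of a theorem of Parker and Quick on complements [PQ].
5. The two images of $\mathbb Z$ are matched in a larger wreath product.
6. The two images of $Q$ are matched by a further conjugation, with separate cases according to whether $Q$ centralises $\mathbb Z$.

The last conjugation may lose control of $\nu(G_1)\cap\nu(G_2)$. Question 13.1 of [MM] asks whether this intersection can be made virtually cyclic.

### What is new

The main contribution is the proof of Theorem A(i) in Section 2. We write down an action of $G_1$ and an action of $G_2$, and one stabiliser computation shows that they agree on all of $H$. Stages 3, 4 and 6 disappear, and stages 1 and 2 become a few elementary lines. The proof uses no result from the papers cited above.

Part (ii) is new and takes one more paragraph. It answers [MM, Question 13.1] with the smallest possible intersection.

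The construction has a further consequence, proved in Section 3. A group *$F_k$-fibers* if it has a non-zero homomorphism to $\mathbb Z$ whose kernel is of type $F_k$. A subgroup is a *virtual retract* if it is a retract of a subgroup of finite index.

**Theorem B.** *Let $k\ge1$, and let $G$ be the fundamental group of a finite tree of groups. Suppose that every vertex group virtually $F_k$-fibers, and that every edge group is infinite virtually cyclic and is a virtual retract of both adjacent vertex groups. Then $G$ virtually $F_k$-fibers.*

This was known for a single edge whose two vertex groups themselves $F_k$-fiber [MM, Theorem 1.12(b)]. The case $k=1$ of Theorem B answers [MM, Questions 13.6 and 13.7].

**Sources of the ideas.** Gluing two actions along an isomorphism of their restrictions is Neumann's method [Neu]. The lemma below is an instance of Mackey's double coset formula. The tensor product is suggested by the rank-one matrix $(u_iv_j)$ in [MM, Lemma 5.1], which is stage 5 above.

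## 2. Proof of Theorem A

Actions are on the left. We write $c_g=g^{-1}cg$, and the abelian group $M$ is written additively.

Let $A$ be a normal subgroup of finite index in a group $P$, and let $\varphi\colon A\to M$ be a homomorphism to an abelian group. Define the $(P\times M)$-set
$$X(P,\varphi)=(P\times M)/\Gamma,\qquad\text{where }\Gamma=\{(a,\varphi(a)):a\in A\}.$$
The central subgroup $M$ meets $\Gamma$ trivially, and $M\Gamma=A\times M$. Hence $M$ acts freely on $X(P,\varphi)$ with $|P:A|$ orbits.

**Lemma.** *Suppose that $H\le P$ and $H\cap A=\langle c\rangle$. For $m\in M$ put $Y(m)=(H\times M)/\langle(c,m)\rangle$. If $P=\bigsqcup_{r\in R}HAr$, then*
$$X(P,\varphi)\;\cong\;\bigsqcup_{r\in R}Y(\varphi(c_r))$$
*as $(H\times M)$-sets, with $(r,0)\Gamma$ corresponding to the trivial coset in the summand indexed by $r$.*

*Proof.* Since $A$ is normal, $(H\times M)(r,0)\Gamma=HAr\times M$. So the points $(r,0)\Gamma$, for $r\in R$, represent the distinct orbits of $H\times M$.

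An element $(h,m)$ fixes $(r,0)\Gamma$ if and only if $(r^{-1}hr,m)\in\Gamma$. This says that $h\in H\cap A=\langle c\rangle$ and $m=\varphi(r^{-1}hr)$. Equivalently, $(h,m)$ is a power of $(c,\varphi(c_r))$. ∎

### Proof of (i)

We may assume that $H$ is infinite. Otherwise, replace $G_1,G_2,H$ by their direct products with $\mathbb Z$ and restrict the resulting $\nu$ to the original groups. Restriction preserves (i). It also preserves (ii), because $G_1\cap(H\times\mathbb Z)=H$.

**Step 1. Compatible subgroups.** For $i=1,2$, choose a free abelian normal subgroup $N_i$ of finite index in $G_i$. Then $H\cap N_i$ is free abelian and virtually cyclic, so it is cyclic.

Pick $1\ne c\in H\cap N_1\cap N_2$. Write $c=p_i^{d_i}$, where $d_i\ge1$ and $p_i$ belongs to a basis of $N_i$. Put
$$A_i=\{y^{d_i}:y\in N_i\}.$$
This is a free abelian normal subgroup of finite index in $G_i$, and $c$ belongs to a basis of it. The cyclic group $H\cap A_i$ contains $c$, which is not a proper power in $A_i$. Therefore
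$$H\cap A_1=\langle c\rangle=H\cap A_2 .$$

**Step 2. Two actions on one set.** Write $G_1=\bigsqcup_{s\in S}HA_1s$ and $G_2=\bigsqcup_{t\in T}HA_2t$, where the finite sets $S$ and $T$ contain $1$. Let $M=A_1\otimes_{\mathbb Z}A_2$, a free abelian group of finite rank. Define a $(G_1\times M)$-set and a $(G_2\times M)$-set by
$$X_1=\bigsqcup_{t\in T}X(G_1,\;a\mapsto a\otimes c_t),\qquad X_2=\bigsqcup_{s\in S}X(G_2,\;b\mapsto c_s\otimes b).$$
By the Lemma, both are isomorphic as $(H\times M)$-sets to
$$X=\bigsqcup_{(s,t)\in S\times T}Y(c_s\otimes c_t).$$

Identify $X_1$ and $X_2$ with $X$ in this way. Now $G_1$ and $G_2$ act on $X$, the two actions agree on $H$, and both commute with the same action of $M$. This gives a homomorphism $\nu\colon G\to E$, where $E$ is the group of all permutations of $X$ that commute with $M$.

Since $M$ acts freely with finitely many orbits, $X\cong M\times\{1,\dots,n\}$ as an $M$-set, for some $n$. The elements of $E$ are then the maps $(m,j)\mapsto(m+m_j,\sigma(j))$, with $m_1,\dots,m_n\in M$ and $\sigma\in\operatorname{Sym}(n)$. Thus $E\cong M^n\rtimes\operatorname{Sym}(n)$ is finitely generated and virtually abelian.

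Finally, let $x\in X$ be the trivial coset in the summand indexed by $(1,1)$. By construction,
$$
\begin{aligned}
\operatorname{Stab}_{G_1\times M}(x)&=\{(a,\,a\otimes c):a\in A_1\},\\
\operatorname{Stab}_{G_2\times M}(x)&=\{(b,\,c\otimes b):b\in A_2\}.
\end{aligned}\tag{1}
$$
The maps $a\mapsto a\otimes c$ and $b\mapsto c\otimes b$ are injective, because $c$ belongs to a basis of each $A_i$. So no non-trivial element of $G_1$ or $G_2$ fixes $x$. This proves (i). ∎

### Proof of (ii)

Suppose that $\nu(g_1)=\nu(g_2)$ with $g_i\in G_i$. The action of $G_1$ on $X$ preserves the index $t$, and the action of $G_2$ preserves the index $s$. Hence the point $g_1x=g_2x$ lies in the summand indexed by $(1,1)$, and so equals $(h,-m)x$ for some $h\in H$ and $m\in M$.

Thus $(h^{-1}g_i,m)$ fixes $x$ for $i=1,2$. By (1), we have $a:=h^{-1}g_1\in A_1$, $b:=h^{-1}g_2\in A_2$, and
$$a\otimes c=m=c\otimes b.$$
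Choose a homomorphism $\lambda\colon A_2\to\mathbb Z$ with $\lambda(c)=1$. Applying $\mathrm{id}\otimes\lambda$ gives $a=c^{\lambda(b)}$, so $g_1=ha\in H$. Therefore $\nu(G_1)\cap\nu(G_2)\subseteq\nu(H)$. The reverse inclusion is clear. ∎

## 3. Proof of Theorem B

We use three standard facts, none of which was needed for Theorem A.

- **(F1)** Type $F_k$ passes to subgroups and overgroups of finite index. It is preserved by extensions and finite free products, and finitely generated free groups have it [Geo, §7.2]. In particular, a finite-index subgroup of a group that $F_k$-fibers also $F_k$-fibers.
- **(F2)** If $\chi\colon A\to\mathbb Z$ is non-zero and has kernel of type $F_k$, then so does every element of $\operatorname{Hom}(A,\mathbb Q)$ sufficiently close to $\chi$. This follows from the openness of the Bieri–Neumann–Strebel–Renz invariants and their criterion for finiteness properties of kernels [BNS, BR, Ren].
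- **(F3)** A group acting on a tree without inversions, with finite quotient and trivial edge stabilisers, is a free product of finitely many vertex stabilisers and a finitely generated free group [Ser, §I.5.4].

**Step 1.** *There is a homomorphism $\pi$ from $G$ to a finitely generated virtually abelian group that is injective on every edge group.*

Let $V$ be a vertex group. It is finitely generated, because it virtually $F_k$-fibers. For each adjacent edge group $H$, choose a retraction $\rho_H$ from a finite-index subgroup of $V$ onto $H$. Choose a normal subgroup $N$ of finite index in $V$ on which every $\rho_H$ is defined and has cyclic image.

Then $[N,N]\le\ker\rho_H$, so every adjacent edge group embeds in the finitely generated virtually abelian group $V/[N,N]$. Apply Theorem A(i) to these quotients, adding one vertex of the tree at a time. This embeds them all in one finitely generated virtually abelian group, compatibly with the edge identifications, and so defines $\pi$.

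**Step 2. Choosing characters.** We argue by induction on the number of edges, the case of no edges being trivial. Cutting an edge gives $G=G_1*_HG_2$, where each $G_i$ virtually $F_k$-fibers by induction.

Choose a normal subgroup $B_i$ of finite index in $G_i$ that $F_k$-fibers and has abelian image under $\pi$. Since $[B_i,B_i]\le\ker\pi$, the group $H$ embeds in the finitely generated virtually abelian group $G_i/[B_i,B_i]$.

Apply Step 1 of Section 2 to these two quotients, choosing $N_i\le B_i/[B_i,B_i]$, and take preimages in $G_i$. We obtain normal subgroups $A_i$ of finite index in $G_i$, contained in $B_i$, with
$$H\cap A_1=\langle c\rangle=H\cap A_2 .$$
Each $A_i$ $F_k$-fibers by (F1). Its image in $G_i/[B_i,B_i]$ is free abelian, and every $G_i$-conjugate of $c$ has non-trivial image there.

Define $S$ and $T$ as in Section 2. The equations $\chi(c_s)=0$, for $s\in S$, define finitely many proper subspaces of $\operatorname{Hom}(A_1,\mathbb Q)$. By (F2), after clearing denominators, there is a homomorphism $\chi_1\colon A_1\to\mathbb Z$ with kernel of type $F_k$ such that $u_s:=\chi_1(c_s)\neq0$ for all $s\in S$. Likewise there is $\chi_2\colon A_2\to\mathbb Z$ with kernel of type $F_k$ such that $v_t:=\chi_2(c_t)\ne0$ for all $t\in T$.

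**Step 3. The action.** Apply the Lemma with $M=\mathbb Z$. As $(H\times\mathbb Z)$-sets,
$$\bigsqcup_{t\in T}X(G_1,v_t\chi_1)\;\cong\;\bigsqcup_{(s,t)\in S\times T}Y(u_sv_t)\;\cong\;\bigsqcup_{s\in S}X(G_2,u_s\chi_2).$$
Call the middle set $X$. As before, $G$ acts on $X$ and commutes with a free action of $\mathbb Z$ that has finitely many orbits. Since all $u_s$ and $v_t$ are non-zero:

- every point stabiliser in $G_i$ is conjugate to $\ker\chi_i$;
- $H$ acts freely on $X$ with finitely many orbits, since for $m\neq0$ it acts freely on $Y(m)$ with $|m|$ orbits.

Fix $x\in X$, and let $K\le G$ be the setwise stabiliser of its $\mathbb Z$-orbit. Then $K$ has finite index in $G$ and acts on that orbit by translations. This defines a homomorphism $\theta\colon K\to\mathbb Z$ with kernel $L=\operatorname{Stab}_G(x)$. It is non-zero because the infinite group $K\cap H$ acts freely.

Let $L$ act on the Bass–Serre tree of $G_1*_HG_2$. Its edge and vertex stabilisers are
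$$
\begin{aligned}
L\cap gHg^{-1}&=g\operatorname{Stab}_H(g^{-1}x)\,g^{-1}=1,\\
L\cap gG_ig^{-1}&=g\operatorname{Stab}_{G_i}(g^{-1}x)\,g^{-1}\cong\ker\chi_i .
\end{aligned}
$$
The $L$-orbits of edges correspond to the double cosets $LgH$. The map $LgH\mapsto Hg^{-1}x$ sends these injectively to $H$-orbits in $X$, so there are finitely many.

By (F3), $L$ is a free product of a finitely generated free group and finitely many copies of $\ker\chi_1$ and $\ker\chi_2$. By (F1), $L$ is of type $F_k$. Hence $K$ $F_k$-fibers. ∎
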